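\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\A}{{\bf A}}
\newcommand{\C}{{\bf C}}
\newcommand{\bs}{\backslash}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1:} {\sl #2}\par\smallskip}
\newcommand{\pf}{\noindent{\sl Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\bf A Short Proof of a Theorem on Spin $L$-Functions for $GSO_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ginzburg and Hundley characterized the generic cuspidal representations of
$GSO_{10}$ which are lifted from $G_2\times PGL_2$, by a pole of an $L$ function
of degree 32 and by a period. We give a shorter proof. The global computations
all follow from one lemma about matrices whose cube is zero, and the unramified
computation becomes a count of covariants.
\end{abstract}

\section{Introduction}

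This paper gives a short proof of the main theorem of Ginzburg and Hundley
\cite{GH}. Let $F$ be a number field, write $[H]=H(F)\bs H(\A)$, and let $G$ be
the split group $GSO_{10}$ modulo its center. Let $\pi$ and $\tau$ be irreducible
cuspidal representations of $G(\A)$ and $PGL_2(\A)$, with $\pi$ generic. As in
sections 3 and 5 of \cite{GH}, the symmetric square lift $\rho$ of $\tau$ is
taken to be cuspidal. The definition of $\theta_\tau$ below requires this. Fix a
nontrivial character $\psi$ of $F\bs\A$, and a finite set $S$ of places,
containing the archimedean ones, outside which $\pi,\tau,\psi$ are unramified.

Two residual representations enter the statement. Let $P$ and $Q$ be the
parabolic subgroups with Levi parts of type $GL_5$ and $GL_3\times GSO_4$, and let
$\mu=\tau\otimes\tau$, viewed on $GSO_4$. Then $\theta$ is the residue at $s=3/4$
of the Eisenstein series $E(g,s)$ induced from $\delta_P^s$, and $\theta_\tau$ is
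the residue at $s=2/3$ of the one induced from $(\rho\otimes\mu)\delta_Q^s$. Weak
lifts refer to the map $G_2\times SL_2\subset Spin_7\times Spin_3\to Spin_{10}$
of dual groups.

\stm{Main Theorem}{The following conditions on $\pi$ and $\tau$ are equivalent.\\
1) $L^S(Spin_{10}\times St,\pi\times\tau,2s-1/2)$ has a simple pole at $s=3/4$.\\
2) There are $\varphi\in\pi$, $\vartheta\in\theta_\tau$ and $\vartheta'\in\theta$
such that
\begin{equation}\label{period}
\int_{[G]}\varphi(g)\vartheta(g)\vartheta'(g)\,dg\ne0.
\end{equation}
3) $\pi$ is the weak lift of $\sigma\times\tau$ for some generic cuspidal
representation $\sigma$ of $G_2(\A)$.\\
The same period taken over $[SO_{10}]$ is nonzero for some data if and only if
these conditions hold for a twist of $\pi$ by a character $\eta$ of the
similitude factor with $\eta^2=1$.}

In \cite{GH} condition 2) is printed with the period over $[SO_{10}]$. That period
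does not see quadratic twists, while 1) and 3) do, as we check in section 6. So the
printed statement has to be read in one of the two ways given above, and we prove
both.

The plan of the proof is that of \cite{GH}. In particular the Rankin-Selberg
integral and the kernel on $SO_{22}$ are taken from there. Kernels of this kind
are studied in general in \cite{G2}. Our contribution is to replace the
computations, as follows.

Section 2 begins with a Fourier expansion valid for any small representation of an
orthogonal group. With it the global integral unfolds without any exchange of
roots. Section 3 checks smallness on $GSO_{10}$ and $GSO_{22}$ at once. It argues
at one unramified place, as Ginzburg, Rallis and Soudry do, but needs no list of
unipotent orbits. Section 4 contains the unramified computation. In \cite{GH}
this uses theorems of Brion and Okada and a computer verification. Here we exhibit
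three covariants and count dimensions, in the manner of Kostant's theory of
harmonic polynomials. In section 5 the same Fourier expansion gives one formula
which contains the three constant terms of the lifting to $PGSp_6$ as well as its
period. We also prove the unramified correspondence, which \cite{GH} states
without proof. Section 6 assembles the theorem.

No result of \cite{GH} is used. The outside results are stated where they are
needed. The main ones, (A), (B) and (C) of section 6, are also the ones on which
\cite{GH} relies.

\section{The Global Integral}

Automorphic representations are spaces of smooth forms, and tensor products are
completed. Formulas written for pure tensors extend by continuity.

Let $V$ be a split quadratic space of even dimension. We identify
$\mathfrak{so}(V)$ with $\Lambda^2V$ by $(x\wedge y)z=(y,z)x-(x,z)y$. We also view
$\xi\in\mathfrak{so}(V)$ as the linear form $x\wedge y\mapsto(\xi x,y)$. An
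isotropic subspace $A$ has a stabilizer $P_A$ in $PGSO(V)$, with unipotent radical
$N_A=\exp(A\wedge A^\perp)$ and character
$\nu_A(g)=\det(g|A)^2\,{\rm sim}(g)^{-\dim A}$. A linear map
$\alpha:A\to A^\perp/A$ gives the character
$\psi_\alpha(\exp a\wedge x)=\psi((\alpha a,x))$ of $[N_A]$. We write $f^\alpha$
for the corresponding Fourier coefficient of a function $f$.

We call an automorphic representation of $PGSO(V)$ {\sl small} if it has two
properties.\\
{\bf a)} If it has a nonzero coefficient along a unipotent subgroup, for a
character $\psi\circ l\circ\log$, then the linear form $l$ is the restriction of
some $\xi$ with $\xi^3=0$, defined over an extension of $F$.\\
{\bf b)} Its constant term along $N_A$ is zero unless 3 divides $\dim A$.

\stm{Lemma 1}{Let $f$ belong to a small representation, and let $\alpha$ be
injective with isotropic image $A'/A$. Then
$$f^\alpha=\sum_\beta f^{\alpha,\beta},\qquad f^{\alpha,\beta}=(f^\alpha)^\beta,$$
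where $\beta:A'/A\to A'^\perp/A'$ runs over the maps whose image $A''/A'$ is
isotropic. Each term is left invariant under $N_{A''}(\A)$, and hence is zero
unless 3 divides $\dim A''$.}

\pf Suppose that $\xi^3=0$ and that $\xi$ induces $\alpha$, so that
$A+\xi A=A'$. For $a,a'\in A$ the number $(\xi^ia,\xi^ja')$ depends up to sign
only on $i+j$. It is zero for $i+j\ge3$, and also for $i+j\le2$ because $A'$ is
isotropic. Thus $A'+\xi A'$ is isotropic and stable under $\xi$.

Expand $f^\alpha$ along $N_{A'}$, first along $\Lambda^2A'$ and then along the
abelian quotient. By a), each character which occurs comes from such a $\xi$. So
it is trivial on $\Lambda^2A'$, and $A''=A'+\xi A'$ is isotropic. Expand
$f^{\alpha,\beta}$ in the same two steps along $N_{A''}$. Since
$\xi A''\subset A''$, the form $\xi$ vanishes on $A''\wedge A''^\perp$, and only
the constant term remains. \qed

The second tool is a device of Jacquet and Shalika for removing an integration.
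Let an adelic or local group $H$ act smoothly on one of our spaces, and let $H'$
be a closed subgroup. Consider a family of continuous functionals $\ell$ which
transform under $H'$ so that $\ell(h\Phi)\,dh$ is a measure on $H'\bs H$. A fixed
character of $H$ may be included in $dh$.

\stm{Lemma 2}{Suppose that for each vector $\Psi$ and each
$b\in C_c^\infty(H'\bs H)$ there is a vector $\Psi_b$ with
$\ell(h\Psi_b)=b(h)\ell(h\Psi)$ for all $h$ and $\ell$. Then for each $\Phi$ there
is a finite sum $\Phi'$ of vectors $\Psi_b$ such that
$\ell(\Phi)=\int_{H'\bs H}\ell(h\Phi')\,dh$ for all $\ell$.}

\pf By the Dixmier-Malliavin theorem \cite{DM}, $\Phi$ is a finite sum of vectors
$\int_Hb_i(h)h\Psi_i\,dh$ with $b_i\in C_c^\infty(H)$. Apply $\ell$, and integrate
$b_i$ over $H'$ first. \qed

From now on $V$ has the hyperbolic basis $v_{\pm1},\ldots,v_{\pm5}$. Put
$A_i=\langle v_1,\ldots,v_i\rangle$, so that $Q=P_{A_3}$. Let $B=TU$ be the Borel
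subgroup of this flag, with simple roots $\alpha_i=e_i-e_{i+1}$ for $i\le4$ and
$\alpha_5=e_4+e_5$. Let $K$ be the standard maximal compact subgroup. After
conjugating by a Weyl element we may take
$$P=P_X,\qquad X=\langle v_1,v_2,v_{-3},v_4,v_{-5}\rangle .$$
Then $U'=U\cap P$ contains all the positive roots except $\alpha_3$ and
$\alpha_3+\alpha_5$. On $T$ the character $\delta=\delta_P=|\nu_X|^2$ is
\begin{equation}\label{delta}
\delta=|\alpha_1^2\alpha_2^4\alpha_3^2\alpha_4^3\alpha_5|^2
=\delta_Q^{2/9}|\alpha_1|^{8/3}|\alpha_2|^{16/3}|\alpha_4|^4 .
\end{equation}
We extend $\delta$ from $P(\A)$ to a right $K$-invariant function on $G(\A)$.

In this section we use only two facts about $\theta_\tau$, both proved in
section 3. It is small, and its constant term along $Q$ is nonzero and of type
$(\rho\otimes\mu)\delta_Q^{1/3}$.

Let $\psi_U$ be the Whittaker character of $U$, and let $\psi'_U$ be the same
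character with $\alpha_3$ omitted. For
$\Phi=\varphi\otimes\vartheta\in\pi\otimes\theta_\tau$ put
$\Phi(g)=\varphi(g)\vartheta(g)$ and $W_\Phi=W_\varphi W'_\vartheta$. Here the two
factors are the coefficients along $U$ for $\psi_U^{-1}$ and $\psi'_U$. For
$Re(s)$ large put
$$\Lambda(\Phi,s)=\int_{[P]}\Phi(p)\delta(p)^s\,dp,$$
with a left Haar measure. The characters of $[N_X]$ are the alternating forms on
$X$. We call $\Phi$ {\sl regular} if only forms of rank four occur in the
expansion of its second factor along $N_X$, at all points of $P(\A)$.

\stm{Theorem 3}{If $\Phi$ is regular and $Re(s)$ is large, then
$$\Lambda(\Phi,s)=\int_{U'(\A)\bs P(\A)}W_\Phi(p)\delta(p)^s\,dp.$$}

\pf The radical of a form of rank four is a line $A\subset X$. So on $P(\A)$ the
function $\vartheta$ is the sum of its constant terms along the groups
$A\wedge X$. Expanding these along $N_A$ gives
$\vartheta=\sum_A\sum_{\alpha:A\to X/A}\vartheta^\alpha$. By b) and Lemma 1 this is
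the sum of the $\vartheta^{\alpha,\beta}$ with $\dim A''=3$. If $A''\subset X$, the
character is trivial on $A'\wedge X$, and the term vanishes by regularity. The
other triples $(A,\alpha,\beta)$ form one $P(F)$-orbit, that of
$v_1\mapsto v_2\mapsto v_3$.

The term of this triple factors through the constant term along $Q$. Expand it
along the root $\alpha_4$. As $\mu$ is cuspidal, only the nontrivial characters
occur, and they form one orbit. Let $R\subset U$ be the product of the root groups
other than $\alpha_5$, and let $R'=R\cap P$. Let $L\cong GL_2$ be the common kernel
of $\alpha_1,\alpha_2,\alpha_4$ in the Levi subgroup with roots $\pm\alpha_5$.
Writing $\vartheta^R$ for the coefficient along $R$ for $\psi'_U$, we have shown
that $\vartheta(p)=\sum_{\gamma\in LR'(F)\bs P(F)}\vartheta^R(\gamma p)$. Hence
\begin{equation}\label{unf}
\Lambda(\Phi,s)=\int_{LR'(F)\bs P(\A)}\varphi(p)\vartheta^R(p)\delta(p)^s\,dp .
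\end{equation}
Integration over $[R']$ turns $\varphi$ into a cuspidal function on
$L\ltimes R/R'$, the mirabolic subgroup of $GL_3$. This function equals
$\sum W_\varphi(\gamma p)$, summed over $(U\cap L)(F)\bs L(F)$. Unfolding the sum
and integrating over $[U\cap L]$ gives the formula.

It remains to see that both unfolded integrals converge absolutely. Use Iwasawa
coordinates $utk$. The integral of $\delta(ut)^{Re(s)}$ over $U'\bs U$ converges,
and equals $\delta(t)^{Re(s)}$ times a constant and a fixed character. The other
factors have moderate growth in $t$. In \eqref{unf} we may keep $t$ in a Siegel
set for $L$. There $\vartheta^R$ decreases rapidly in
$\alpha_1,\alpha_2,\alpha_4$ and $|\alpha_5|$, and $\varphi$ decreases rapidly in
$\delta_Q$. After the second unfolding, $W_\varphi$ decreases rapidly in all the
$\alpha_i$. Since all exponents in \eqref{delta} are positive, both integrals
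converge for $Re(s)$ large. \qed

Let $\Phi$ be unramified outside $S$. By uniqueness of Whittaker models for $\pi$,
$\rho$ and $\mu$, the integral in Theorem 3 is a product
$Z_S(\Phi,s)\prod_{v\notin S}Z_v(s)$ of the same integrals over $F_S$ and over the
$F_v$.

\stm{Lemma 4}{There is a regular $\Phi$, unramified outside $S$, for which
$Z_S(\Phi,s)$ is entire and nonzero at $s=3/4$.}

\pf All groups are taken over $F_S$. Up to signs, the alternating forms on $X$
which agree with $\psi'_U$ on $N_X\cap U$ are
$$\xi=v_2^*\wedge v_{-3}^*+v_4^*\wedge v_{-5}^*
+v_{-3}^*\wedge(xv_4^*+x'v_{-5}^*).$$
They all have the same square $e=\xi\wedge\xi\ne0$. Let $H_0=P$, and let $H_1$ be
the stabilizer of $e$. For $i=1,2,3$ we have $H_i\subset P_{A_i}$, and we let
$H_{i+1}$ be the stabilizer in $H_i$ of $\psi_U|N_{A_i}$. Then $H_4=U'T_5$, where
$T_5\subset T$ is the common kernel of $\alpha_1,\ldots,\alpha_4$. Let $Z^i(\Phi,s)$
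be the inner integral of $Z_S$ over $U'\bs H_i$.

Start from a vector with $W_\Phi(1)\ne0$. Convolving $\varphi$ along the root
$\alpha_5$ multiplies the integrand of $Z^4$ by any test function on $T_5$. So we
can make $Z^4$ entire and nonzero at $3/4$.

We pass from $Z^{i+1}$ to $Z^i$ by Lemma 2, applied to the functionals
$Z^{i+1}(\cdot,s)$ with $Re(s)$ large and to $H=H_i\cap\ker\nu_X$. On this group
$\delta^s=1$. It is transitive on $H_{i+1}\bs H_i$, because $\nu_X$ maps $T_5$
isomorphically to $GL_1$. For $i\ge1$ we get $\Psi_b$ by convolving the first
factor with a Schwartz function on $N_{A_i}$ whose Fourier transform equals $b$ on
the orbit of the Whittaker character. For $i=0$, write $\Psi$ as a sum of
convolutions of the second factor with Schwartz functions $\phi$ on $N_X$, and
replace each $\hat\phi(\xi)$ by $b(\xi\wedge\xi)\hat\phi(\xi)$. This multiplies
$W_\Psi(p)$ by $b(p^{-1}e)$, since $W_\Psi(p)$ involves $\hat\phi$ only at forms
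with square $p^{-1}e$. The vectors produced by this last step are regular. \qed

\section{Two Small Representations}

Induction is normalized from now on. For $k=1$ or $3$, consider the Eisenstein
series on $PGSO_{6k+4}$ induced from
$\rho|\det|^{s_1}\otimes\cdots\otimes\rho|\det|^{s_k}\otimes\mu$. Here $|\det|$ is
corrected by a power of $|{\rm sim}|$ so as to be trivial on the center. Multiply
the series by $(s_k-1)\prod_{i<k}(s_i-s_{i+1}-1)$, and let $\Theta_k$ be the space
of its values at $(k,\ldots,1)$. Thus $\Theta_1=\theta_\tau$.

We find the constant terms by the usual argument, as in \cite{J}. The rank one
intertwining operators are governed by $L^S(\rho\times\rho,z)$ with
$z=s_i\pm s_j$, and by $L^S(\rho\times\rho,z)L^S(\rho,z)L^S(\rho,2z)$ with $z=s_i$.
The exponents of $\rho_v$, and hence of $\mu_v$, are less than $1/2$ in absolute
value, so the local operators converge and are nonzero for $z\ge1$. Each global
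operator therefore has a simple pole at $z=1$ and none at $z>1$. At $(k,\ldots,1)$
we have $z=1$ exactly for the simple roots, so only the longest Weyl element
contributes to the residue. It follows that $\Theta_k$ is nonzero and irreducible,
being the product of the local Langlands quotients. It satisfies b) because of
its cuspidal support, and the constant term of $\Theta_1$ is as stated in
section 2.

Now factor the longest element through that of the Levi subgroup
$GL_6\times GSO_{10}$. We find that the constant terms of $\Theta_3$ on this Levi
subgroup span a dense subspace of $E_\tau\otimes\theta_\tau$, twisted by a positive
character. Here $E_\tau$ is the Speh representation of $GL_6(\A)$ attached to
$\rho$.

\stm{Lemma 5}{Let $v\notin S$, and let $\tau_v$ be induced from
$(\chi,\chi^{-1})$. Then $\Theta_{k,v}$ is a quotient of
$I_k=Ind_{P_Y}(\chi\circ\nu_Y)$, where $\dim Y=2k+1$. The representation
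$\Theta_k$ is small.}

\pf The representation $\Theta_{k,v}$ is the spherical constituent of the principal
series of a character $(\chi\circ\lambda')|\lambda''|$. The pairs of coordinates of
the weights $\lambda',\lambda''$ are $(2,j),(0,j),(-2,j)$ for $1\le j\le k$,
together with $(2,0),(0,0)$. A Weyl element carries these to $(2,j)$ for
$|j|\le k$ and $(0,j)$ for $0\le j\le k$. This is the character
$\chi'=(\chi\circ\nu_Y)\delta_{B_M}^{1/2}$, where $B_M$ is the Borel subgroup of
the Levi part of $P_Y$. Its principal series has $I_k$ as a quotient.

If $\chi$ is unitary, $I_k$ is semisimple and the first claim follows. Otherwise
$|\chi|=|\cdot|^r$ with $0<|r|<1/4$, and $\chi'\circ\gamma^\vee\ne|\cdot|^{-1}$ for
every positive root $\gamma$. For a split adjoint group this condition implies
that the spherical vector generates the principal series \cite{Ka}. So it
generates $I_k$, and the claim follows again.

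Suppose that $\Theta_k$ has a nonzero coefficient along a unipotent group with Lie
algebra $\mathfrak r$, for the form $l$. Then $I_k$ has a functional of that type.
By Bruhat theory (\cite{BZ}, section 6), the character is trivial on the
stabilizer of some point $Y$ of the flag variety. So $l$ vanishes on
$\mathfrak r\cap Lie(P_Y)$, and it extends to a form $\xi$ which vanishes on
$Lie(P_Y)$. Such a $\xi$ lies in $Y\wedge Y^\perp$, and so $\xi^3=0$. \qed

\section{The Unramified Computation}

\stm{Proposition 6}{For $v\notin S$ and $Re(s)$ large,
$$Z_v(s)=\frac{L_v(Spin_{10}\times St,\pi\times\tau,2s-1/2)}
{\zeta_v(8s)\zeta_v(8s-2)}.$$}

\pf Let $q$ be the size of the residue field, and put $y=q^{1/2-2s}$. Let
$\lambda=\sum n_i\varpi_i$ be a dominant weight of $Spin_{10}(\C)$, with
irreducible representation $V_\lambda$. Put
$$d(\lambda)=2n_1+4n_2+2n_3+3n_4+n_5,\qquad
M_\lambda=l(n_1,n_2)\otimes Sym^{n_4}\otimes Sym^{n_5}.$$
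Here $l(n_1,n_2)$ is the representation of $SL_3(\C)$ of that highest weight,
pulled back to $SL_2(\C)$ by $Sym^2$. Let $t\in T$ have $|\alpha_i(t)|=q^{-n_i}$.
The Casselman-Shalika formula for $\pi$, $\rho$ and $\mu$ gives
$W_\Phi(t)=\delta_B(t)\delta_Q(t)^{-1/6}\,{\rm tr}(V_\lambda\otimes M_\lambda)$,
the trace being taken at the Satake parameter of $\pi_v\times\tau_v$.

In the root coordinates $(r_1,r_2)$ on $U'\bs U$ we have
$\delta^s=\max(1,|r_1|,|r_2|)^{-8s}$. This is $(1-q^{-8s})$ times the sum over
$j\ge0$ of $q^{-8js}$ times the characteristic function of the ball of radius
$q^j$. Hence
$$\int_{U'\bs U}\delta(ut)^s\psi(-r_1)\,du=
(1-q^{-8s})\,\delta(t)^s\,|\alpha_3^2\alpha_5(t)|\sum_{j=0}^{n_3}y^{4j}.$$
Now $\delta_Q^{-1/6}|\alpha_3^2\alpha_5|=\delta^{-1/4}$ and
$\delta(t)^{s-1/4}=y^{d(\lambda)}$. So
$$Z_v(s)=(1-q^{-8s})\sum_\lambda\sum_{j=0}^{n_3}
{\rm tr}(V_\lambda\otimes M_\lambda)\,y^{d(\lambda)+4j}.$$
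The $L$ factor is the graded character of
${\cal R}=Sym(V_{\varpi_5}\otimes\C^2)$, and $\zeta_v(8s-2)^{-1}=1-y^4$. Thus the
proposition follows from the next lemma. \qed

\stm{Lemma 7}{There is an invariant $\Delta\ne0$ of degree four in $\cal R$ such
that ${\cal R}/\Delta{\cal R}$ is the sum, over all $\lambda$ and
$0\le j\le n_3$, of $V_\lambda\otimes M_\lambda$ placed in degree
$d(\lambda)+4j$.}

\pf View $\cal R$ as the ring of polynomials on
${\cal X}=V_{\varpi_5}^*\otimes\C^2$. Clifford multiplication gives a quadratic
covariant $\Gamma:{\cal X}\to\C^{10}\otimes Sym^2\C^2$. Put
$\Delta=(\Gamma,\Gamma)$. We first show that the listed modules occur, and then
that there is no room for others.

Grade all modules by $e_1+e_2+e_3$, and let $\hat M\hat N$ be the corresponding
parabolic subgroup of $Spin_{10}$. The derived group of $\hat M$ is
$SL_3\times SL(E_4)\times SL(E_5)$, where the planes $E_4,E_5$ belong to the last
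two simple roots. A vector $x\in\cal X$ has components $b,u,u',b'$ in grades
$-\frac32,-\frac12,\frac12,\frac32$, with
$$b\in E_5\otimes\C^2,\qquad u=(u_1,u_2,u_3)\in(E_4\otimes\C^2)^3,\qquad
b'\in E_4\otimes\C^2.$$
The lowest components of the covariants $\Gamma(x)$, $x$ and $d\Delta(x)$ are
$\hat N$-invariant. They are a $3\times3$ matrix $a$, the $2\times2$ matrix $b$,
and the $2\times2$ matrix $c=\partial\Delta/\partial b'$. Their entries have
degrees $2,1,3$ and highest weights $\varpi_1,\varpi_5,\varpi_4$. All three
determinants have weight $\varpi_3$.

Identify $E_4\otimes\C^2$ with the complex quaternions, and $Sym^2\C^2$ with the
pure ones. Let $u'=0$. By equivariance, the components of $\Gamma$ in grades $-1$
and $1$ are constant multiples of
$$({\rm Im}\,\bar u_2u_3,\ {\rm Im}\,\bar u_3u_1,\ {\rm Im}\,\bar u_1u_2)
\quad\mbox{and}\quad
({\rm Im}\,\bar u_1b',\ {\rm Im}\,\bar u_2b',\ {\rm Im}\,\bar u_3b').$$
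The constants are nonzero, because the Clifford product of two weight vectors is
nonzero whenever their weights add up to a weight of $\C^{10}$. The component in
grade zero is bilinear in $b$ and $b'$. So $\Delta$ vanishes on the subspace
$u'=b'=0$. At $u=({\bf i},{\bf j},{\bf k})$ the matrix $a$ is invertible, and the
part of $\Delta$ linear in $b'$ is a nonzero multiple of ${\rm Re}\,b'$. So at this
point of the subspace $c$ is invertible too, say $\det a=z\det c$.

Now move $u$ by $SL_3\times SL(E_4)$ and by scalars, and let $b$ be arbitrary. The
values of $(a,b,c)$ on the subspace then fill a dense part of the irreducible
hypersurface $\det a=z\det c$. Therefore
$$\C[a,b,c]/(\det a-z\det c)$$
is a graded subquotient of $({\cal R}/\Delta{\cal R})^{\hat N}$. Decompose it by
Cauchy's formula for each of the three matrices. Apart from powers of the
determinants, $a$ gives the weight $n_1\varpi_1+n_2\varpi_2$ with $l(n_1,n_2)$, $b$
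gives $n_5\varpi_5$ with $Sym^{n_5}$, and $c$ gives $n_4\varpi_4$ with $Sym^{n_4}$.
The relation removes $\det a$. The remaining factors
$(\det b)^{n_3-j}(\det c)^j$ have weight $n_3\varpi_3$ and degree $2n_3+4j$. Thus
all the listed modules occur. They account for $(n_3+1)\dim M_\lambda$ copies of
$V_\lambda$.

For the upper bound, embed $SL_2$ diagonally in $Spin_3\times SL_2$. Under
$G_2\times SL_2$,
$${\cal X}=1+7+3+7\otimes3,\qquad
\mathfrak{so}_{10}=\mathfrak g_2+7+3+7\otimes3.$$
Let $x_0$ span the fixed line. None of the last three summands of
$\mathfrak{so}_{10}$ kills $x_0$, because they generate $\mathfrak{so}_7$,
$\mathfrak{so}_3$ and $\mathfrak{so}_{10}$, which have no fixed vectors in
$\cal X$. So $\C^*Spin_{10}\,x_0$ is dense, and a homogeneous covariant is
determined by its value at $x_0$. Hence $V_\lambda$ occurs at most
$\dim V_\lambda^{G_2}$ times in each degree of $\cal R$. The center of $Spin_{10}$
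fixes that degree modulo four. So $V_\lambda$ occurs at most
$\dim V_\lambda^{G_2}$ times in all of ${\cal R}/\Delta{\cal R}$.

Finally, $Spin_7/G_2$ is a sphere. So the representations of $Spin_7$ with a
$G_2$-fixed vector are those of highest weight $(m,m,m)$, and the vector is unique.
Branching through $Spin_9$ and $Spin_8$, we see that $\dim V_\lambda^{G_2}$ counts
the patterns
$$\lambda_1\ge p_1\ge\lambda_2\ge p_2\ge\lambda_3\ge p_3\ge\lambda_4\ge p_4
\ge|\lambda_5|,$$
$$p_1\ge r_1\ge p_2,\qquad r_2=r_3=p_3=m,\qquad p_4\ge|r_4|.$$
There are $\dim l(n_1,n_2)$ choices of $(p_1,p_2,r_1)$, then $n_3+1$ of $p_3$, and
$(\lambda_4+1)^2-\lambda_5^2=(n_4+1)(n_5+1)$ of $(p_4,r_4)$. The product is
$(n_3+1)\dim M_\lambda$. \qed

\section{A Lifting to $PGSp_6$}

Let $W$ be a symplectic space of dimension six, and let $\iota:W\to W^*$ be given
by $(\iota w,w')=\langle w,w'\rangle$. We realize $\Theta_3$ on the quadratic space
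$W\oplus V\oplus\iota W$. The group
$$J=\{(h,g)\in GSp(W)\times GSO(V):{\rm sim}(h)={\rm sim}(g)\}/GL_1$$
embeds in $PGSO_{22}$, commuting with $\iota$. It normalizes $N=N_W$ and fixes the
character $w\wedge w'\mapsto\psi(\langle w,w'\rangle)$ of the center of $N$. Let
$\omega$ be the Weil representation of $N\rtimes J$ for this character, extended
to similitudes as in \cite{Ro}, so that the diagonal torus acts by unitary
dilations. We realize it on theta functions $\phi$. For
$\Phi=f\otimes\bar\phi\in\Theta_3\otimes\bar\omega$ and $\varphi\in\pi$, put
$${\cal K}_\Phi(j)=\int_{[N]}f(nj)\overline{\phi(nj)}\,dn,\qquad
{\cal F}(h)=\int_{[SO(V)]}\varphi(g_1g)\,{\cal K}_\Phi(h,g_1g)\,dg_1,$$
where ${\rm sim}(g)={\rm sim}(h)$. Then $\cal F$ is a function of uniform moderate
growth on $[PGSp_6]$.

Write $W=A\oplus W_0\oplus A^\dagger$, with $A\ne0$ and $A^\dagger$ isotropic, dual
to each other, and orthogonal to $W_0$. Let $D$ be the unipotent radical of the
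stabilizer of $A$ in $Sp(W)$. Its Lie algebra is spanned by the elements
$a\wedge\iota w+w\wedge\iota a$ with $a\in A$ and $w\in A+W_0$. Those with $w\in A$
give a subgroup $D_0$. A map $\kappa:A\to W_0$ defines the character
$\psi(-\langle\kappa a,w\rangle)$ of $[D]$. We mark the corresponding coefficients
by a superscript $\kappa$.

We shall apply Lemma 1 with $\alpha=\iota|_A$. Thus $A'=A+\iota A$ and
$A'^\perp/A'=W_0+V+\iota W_0$. Put $N_1=N\cap N_A$ and
$N_0=\exp(W_0\wedge(W_0+V))$. The stabilizer of $\alpha$ in $N$ is $N_1N_0$.

Let $\phi^0$ be the constant term of $\phi$ along $A\wedge(A+V)$. The mixed model
of $\omega$ shows that $\phi$ is the sum of the left translates of $\phi^0$ by
$(A^\dagger\wedge V)(F)$. It also shows that $\phi^0$ is left invariant under
$D(\A)$, and that it restricts to an arbitrary theta function for $W_0\otimes V$.

\stm{Lemma 8}{We have
$${\cal K}^\kappa_\Phi(j)=\int_{N_1(\A)N_0(F)\bs N(\A)}\ \sum_\beta
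f^{\alpha,\beta}(nj)\,\overline{\phi^0(nj)}\,dn .$$
The sum is over the maps $\beta:\iota A\to W_0+V+\iota W_0$ with isotropic image
whose last component is $\iota\kappa\iota^{-1}$.}

\pf The function $\phi^0$ transforms by $\psi_\alpha$ under the subgroup $N_1D_0$
of $N_A$, and $N$ normalizes this subgroup. The characters of $[N_A]$ which agree
with $\psi_\alpha$ on it are given by $\alpha+\zeta$, where $\zeta:A\to W/A$ and
$(\zeta a,\iota a')$ is alternating. They are exactly the conjugates of $\alpha$
under $\Lambda^2W$. So the integral of $f\bar\phi$ over $[N_1D_0]$ is the sum of
the left translates of $f^\alpha\overline{\phi^0}$ over $N_1N_0(F)\bs N(F)$.
Unfolding this sum, the constant term of ${\cal K}_\Phi$ along $D_0$ is the
integral of $f^\alpha\overline{\phi^0}$ over the stated domain.

Conjugation by $D(\A)$ preserves this domain, so the remaining integration over
$[D/D_0]$ can be moved to the left of $n$. There it acts on $f^\alpha$ alone. Expand
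$f^\alpha$ by Lemma 1. Since $D\subset N_AN_{A'}$, the term $f^{\alpha,\beta}$
transforms under $D$ by $\psi(-(\beta\iota a,w))$. So the integration fixes the
last component of $\beta$. \qed

\stm{Lemma 9}{The function $\cal F$ is cuspidal.}

\pf Take $\kappa=0$ in Lemma 8. Each Fourier series used there converges absolutely
to a function of moderate growth, and $\varphi$ decreases rapidly. So we may
integrate against $\varphi$ and unfold. The integration over $N_1N_0\bs N$ only
translates the data. Put $H=N_0\rtimes SO(V)$. It is enough to show that
$$\int_{H_\beta(F)\bs H(\A)}\varphi\,f^{\alpha,\beta}\,\overline{\phi^0}=0$$
for each $\beta$ with isotropic image $C\subset W_0+V$, where $H_\beta$ is its
stabilizer. Recall that $f^{\alpha,\beta}$ is invariant under $N_{A''}(\A)$, with
$A''=A'+C$.

If $C$ contains a vector $w\ne0$ of $W_0$, then $w\wedge W_0$ fixes the first two
factors and acts on $\phi^0$ by a nontrivial character. So the integral is zero.
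Otherwise we conjugate by $N_0(F)$ to get $C\subset V$. Suppose that $C\ne0$, and
integrate first over $[N_{A''}\cap H]$. The constant term of $\phi^0$ along
$C\wedge W_0$ is invariant under the unipotent radical of the stabilizer of $C$ in
$SO(V)$. We are left with a constant term of $\varphi$, which is zero.

If $C=0$, Lemma 1 forces $\dim A=3$. Then $\phi^0$ is constant on $SO(V)(\A)$, and
$f^{\alpha,0}$ restricts there to a form in $\theta_\tau$, by section 3. A residue
of an Eisenstein series is orthogonal to $\varphi$. \qed

From now on $\dim A=2$ and $\kappa$ is an isomorphism. The stabilizer of $\kappa$
in the Levi subgroup of $PGSp_6$ is a diagonal $PGL_2$. The integral
$\int_{[PGL_2]}{\cal F}^\kappa(m)\,dm$ is called the Shalika period. Let
$J_0=\{(m,g):\det m={\rm sim}(g)\}/GL_1$ be the preimage of this $PGL_2$ in $J$.

\stm{Lemma 10}{For every $\vartheta$ in a dense subspace of $\theta_\tau$ and every
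theta function $\phi_0$ for $W_0\otimes V$, there is a $\Phi$ such that
${\cal K}_\Phi^\kappa(m,g)=\vartheta(g)\overline{\phi_0(m,g)}$ on $J_0(\A)$.}

\pf The maps $\beta$ in Lemma 8 now form one free $N_0(F)$-orbit, that of
$\beta_0=\iota\kappa\iota^{-1}$. Put
$\ell_j(\Phi)=f^{\alpha,\beta_0}(j)\overline{\phi^0(j)}$ for $j\in J_0(\A)$. Then
$${\cal K}^\kappa_\Phi(j)=\int_{N_1N_0(\A)\bs N(\A)}\int_{N_0(\A)}
\ell_j(n_0n\Phi)\,dn_0\,dn .$$
Apply Lemma 2 to the inner integral, and then to the outer one. Their domains are
the orbits of $\beta_0$ and $\alpha$, which are closed in the spaces of characters
of $N_{A'}$ and $N_A$. So we get the vectors $\Psi_b$ by convolving $f$ with
Schwartz functions on these two groups. Hence every function
$j\mapsto\ell_j(\Phi)$ has the form ${\cal K}^\kappa_{\Phi'}$.

By Lemma 1, $f^{\alpha,\beta_0}$ is obtained from the constant term along
$N_{A''}$, where $\dim A''=6$. This constant term lies in a positive twist of
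$E_\tau\otimes\theta_\tau$, and the twist is trivial on the semisimple group $J_0$.
To $E_\tau$ we are applying the nondegenerate coefficient along the parabolic
subgroup of type $(2,2,2)$, and $m$ acts through the diagonal $GL_2$. This
coefficient of a Speh representation is nonzero (\cite{G1}, Proposition 5.3, and
\cite{JL}). For $v\notin S$, the component $E_{\tau,v}$ is induced from the
characters $\chi^2(\det),1,\chi^{-2}(\det)$, and its only functional of this type
is the Jacquet integral \cite{CFGK}. That integral is invariant under the diagonal
$GL_2(F_v)$, as the three characters have product one. By weak approximation the
global coefficient is invariant under $GL_2(\A)$.

So $f^{\alpha,\beta_0}(m,g)=\vartheta(g)$, where $\vartheta$ runs over a nonzero
invariant subspace of the irreducible representation $\theta_\tau$. \qed

The last lemma is local. We use the unramified theta correspondence for
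similitudes at an odd place \cite{R1,Ro}: an irreducible representation of
$PGSO_8$ which corresponds to an unramified representation $\epsilon$ of $PGSp_6$
is unramified, and its Satake parameter is the image of $c(\epsilon)$ under
$Spin_7\subset Spin_8$. Here $c(\cdot)$ is the Satake parameter. These classes are
equal to their inverses, so contragredients may be ignored.

\stm{Lemma 11}{Let $v\notin S$ be odd, and let $\epsilon_v$ be an irreducible
unramified representation of $PGSp_6(F_v)$. Suppose that
$\Theta_{3,v}\otimes\bar\omega_v\otimes\pi_v\otimes\epsilon_v$ has a nonzero
$NJ$-invariant functional. Then $c(\pi_v)$ is the image of
$(c(\epsilon_v),c(\tau_v))\in Spin_7\times Spin_3$.}

\pf We drop $v$, and argue as in Kudla's computation of Jacquet modules of the Weil
representation. By Lemma 5 we may replace $\Theta_3$ by $I_3$. Bruhat theory then
gives an isotropic $Y$ of dimension seven and a functional $\ell\ne0$ on
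$\bar\omega\otimes\pi\otimes\epsilon$. Under the stabilizer $H$ of $Y$ in $NJ$, it
transforms by $(\chi^{-1}\circ\nu_Y)\delta_{P_Y}^{-1/2}\delta_H$.

The space $C=Y\cap(W+V)$ is nonzero, by dimension. If it contained a vector
$w\ne0$ of $W$, then $w\wedge W$ would lie in $H$ and act by a nontrivial
character. So after conjugating by $N$ we have $C\subset V$. Let $P'\subset SO(V)$
be the product of $SL(C)$ and the unipotent radical of the stabilizer of $C$. Both
$P'$ and $C\wedge W$ act trivially on $C^\perp/C$, so they lie in $H$. Hence $\ell$
factors through the coinvariants $\bar\omega_{C\wedge W}$, on which $P'$ acts
trivially. So $\pi$ has a $P'$-invariant functional, and it embeds in a
representation induced from one which is trivial on $SL(C)$. As $\pi$ is generic,
$\dim C=1$.

We may therefore take $C=A_1$ and $Y=A_1+\iota W$. Then $H$ is generated by
$C\wedge W$ and the pairs $(h,g)$ with $g\in P_{A_1}$, and $\nu_Y=2e_1$ on $H$.
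We have $\delta_{P_Y}^{-1/2}\delta_H=|e_1|^{-7+14}$. This cancels against the
factor $|e_1|^3$ in $\bar\omega_{C\wedge W}=|e_1|^3\,\bar\omega_8$, where $\omega_8$
is the Weil representation for $Sp_6\times SO_8$, and the factor $|e_1|^4$ which
normalizes the Jacquet module of $\pi$ along $P_{A_1}$. So that Jacquet module has
a subquotient $(\chi^{-1}\circ2e_1)\otimes\Sigma$, where $\Sigma$ is a
representation of $PGSO_8$ corresponding to $\epsilon$. As a cocharacter of
$Spin_{10}$, the weight $2e_1$ is the coroot of the $Spin_3$ which commutes with
$Spin_7$. The lemma follows. \qed

\section{The Main Theorem}

We use three known results.

\smallskip\noindent{\bf (A)} (\cite{KR}; \cite{GRS1}, Theorem 6.9.) The series
$E(g,s)$ has at most a simple pole at $s=3/4$. By \cite{L} this holds for smooth
sections as well. On $SO_{10}(\A)$, each $K$-finite residue is a regularized theta
integral. That is, it equals $\int_{[SL_2]}\overline{\phi_0(m,g)}\,dm$ for a theta
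function $\phi_0$ which decreases rapidly in $m$, with bounds of moderate growth
in $g$.

\smallskip\noindent{\bf (B)} (\cite{GJ}.) An irreducible cuspidal representation of
$PGSp_6(\A)$ with a nonzero Shalika period is the weak lift of a generic cuspidal
representation of $G_2(\A)$. Such a representation is automatically generic, since
the period is the residue of the Whittaker integral of \cite{BG}.

\smallskip\noindent{\bf (C)} (\cite{GRS2} and \cite{CKPSS}.) A generic cuspidal
representation of $G_2(\A)$ has a weak lift to $GL_7(\A)$ which is an isobaric sum
of unitary cuspidal representations.

\medskip\noindent{\sl Proof of the Main Theorem:} Take $\Phi$ as in Lemma 4. By
\cite{DM} it is a finite sum of vectors $\int_{K_S}b_i(k)k\Phi_i\,dk$. Let $E_i$ be
the Eisenstein series whose section is the average of $b_i$ over $P\cap K_S$.
Unfolding $E_i$, and using Theorem 3 and Proposition 6, we get
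$$\sum_i\int_{[G]}\Phi_i(g)E_i(g,s)\,dg=\Lambda(\Phi,s)=
Z_S(\Phi,s)\,\frac{L^S(Spin_{10}\times St,\pi\times\tau,2s-1/2)}
{\zeta^S(8s)\zeta^S(8s-2)}.$$
By (A), the $L$ function has at most a simple pole at $s=3/4$. If it has one, the
residue of the left side gives \eqref{period}. So 1) implies 2).

Assume 3), and let $\Pi$ be the lift of $\sigma$ given by (C). Apart from finitely
many Euler factors, which have no zeros,
\begin{equation}\label{factor}
L^S(Spin_{10}\times St,\pi\times\tau,z)=
L^S((\Pi\boxplus1)\times(\rho\boxplus1),z).
\end{equation}
The right side is a product of Rankin-Selberg $L$ functions of unitary cuspidal
representations. None of them vanishes at $z=1$ \cite{Sh}, and one of them is
$\zeta^S(z)$. So there is a pole, and we have just seen that it is simple. Thus
3) implies 1).

Assume 2), with $\vartheta'$ a $K$-finite form. Take $\phi_0$ as in (A). We claim
that on all of $G(\A)$,
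$$\vartheta'(g)=\int_{[SL_2]}\overline{\phi_0(m_1m,g)}\,dm_1,\qquad
\det m={\rm sim}(g).$$
At almost all places both sides are Hecke eigenfunctions with positive real
Satake parameters. For the right side this holds because the $SL_2$-coinvariants
of the local Weil representation embed in the functions which transform under $P$
by $\delta^{1/4}$ \cite{R2}. The difference of the two sides vanishes on
$SO_{10}(\A)$, so its twists by some finite group of quadratic characters add up
to zero. A nontrivial twist multiplies infinitely many Satake parameters by $-1$.
The Hecke operators therefore separate the twists, and the difference is zero.

We may take $\vartheta$ in the dense subspace of Lemma 10. Choose $\Phi$ as in that
lemma, and form $\cal F$. Fibering $[J_0]$ over $[PGL_2]$ and over $[G]$ gives, for
compatible measures,
$$\int_{[PGL_2]}{\cal F}^\kappa(m)\,dm
=\int_{[J_0]}\varphi(g)\vartheta(g)\overline{\phi_0(m,g)}\,d(m,g)
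=\int_{[G]}\varphi\,\vartheta\,\vartheta'\,dg\ne0.$$
By Lemma 9, $\cal F$ is a smooth vector in the cuspidal spectrum, so its spectral
expansion converges uniformly. Hence some irreducible cuspidal $\epsilon$ which is
not orthogonal to $\cal F$ has a nonzero Shalika period. By (B), $\epsilon$ is the
weak lift of a generic cuspidal $\sigma$ on $G_2(\A)$. The pairing of $\cal F$ with
$\epsilon$ provides the functional of Lemma 11 at almost every place. So $\pi$ is
the weak lift of $\sigma\times\tau$, and 2) implies 3).

Finally, the periods over $[SO_{10}]$ of the translates of
$\varphi\vartheta\vartheta'$ form a function on the compact group
$\A^*/F^*\A^{*2}$. Its Fourier coefficients are the periods \eqref{period} of the
twists $\pi\otimes\eta$. This proves the last assertion. \qed

The twist in the last assertion cannot be dropped. If $\pi$ satisfies 3), then
every quadratic twist of $\pi$ has a nonzero period over $[SO_{10}]$. But the twist
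of \eqref{factor} by $\eta$ has a pole for only finitely many $\eta$.

\end{document}
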